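\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\rg}{\mathbf{g}}
\newcommand{\rh}{\mathbf{h}}
\newcommand{\rk}{\mathbf{k}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\Riem}{\mathbf{Riem}}
\newcommand{\cinf}{C^{\infty}}
\newcommand{\coinf}{C_{0}^{\infty}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
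\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Kerc}{\operatorname{Ker}_{\rm c}}
\newcommand{\Ranc}{\operatorname{Ran}_{\rm c}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\dual}{\!\cdot\!}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\open}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title[Hadamard states from the synchronous gauge]{Hadamard states for linearized gravity\\ from the synchronous gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linearized Einstein equations, Hadamard states, synchronous gauge, Raychaudhuri equation}
\subjclass[2020]{81T20, 83C05, 58J47}

\begin{abstract}
We give a short proof of G\'erard's theorem that linearized gravity has Hadamard states on every globally hyperbolic Einstein spacetime with compact Cauchy surfaces. In the synchronous gauge, the linearized Raychaudhuri equation turns the charge into the quadratic form of $\ii^{-1}\p_t$ on an $L^2$ space. The covariances are its positive and negative parts.
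\end{abstract}

\maketitle

\section{Introduction and summary}\label{sec1}

A physical state of a linear gauge theory must be positive, gauge invariant and Hadamard. These demands are hard to reconcile, because microlocal constructions work modulo smooth kernels, and a smooth error can destroy the first two. For linearized gravity, whose algebraic quantization was set up in \cite{FH,HS}, the deformation argument of \cite{FNW} is of no help, since the background has to solve the Einstein equations.

We begin with some earlier results. Hadamard states are known for Maxwell fields \cite{MS} and for Yang--Mills fields linearized around various backgrounds \cite{GW1,CMSS}. For gravity, states on a subalgebra were obtained from null infinity in \cite{BDM}. Wick rotation gave positivity and gauge invariance up to smooth errors on analytic spacetimes \cite{GMuW}, and a true state on de Sitter space \cite{GW2}. The following general result is due to G\'erard \cite{G2}.

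\begin{theorem}\label{main}
Suppose that $(M,\rg)$ is a four-dimensional globally hyperbolic spacetime whose Cauchy surfaces are compact, and that $\Ric=\Lambda\rg$ for some $\Lambda\in\rr$. Then linearized gravity on $(M,\rg)$ admits a Hadamard state.
\end{theorem}

The proof in \cite{G2} starts from Hadamard projectors for two wave operators, built in \cite{GMuW} by a pseudodifferential factorization to all orders, and adjusts them to be positive for a Euclidean charge. It then imposes a microlocal gauge condition defined by these projectors. The resulting elliptic system need not be invertible, and in that case further finite rank corrections restore the commutation relations. The same scheme was recently extended to asymptotically flat spacetimes \cite{GMoW}. We know of no other proof of Theorem \ref{main}.

The proof given here needs none of these steps. It has no case distinction, and one formula, \eqref{cov} below, gives covariances that need no correction.

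\subsection{Description of the paper}

\subsubsection{Linearized Einstein equations}
We keep the conventions of \cite{G2}. Let $V_1$ and $V_2$ be the bundles of complex covectors and of complex symmetric $(0,2)$-tensors on $M$. Set
\[
(Iu)_{ab}=u_{ab}-\tfrac12(\tr_{\rg}u)\rg_{ab},\qquad
(dw)_{ab}=\nabla_{(a}w_{b)},\qquad
(\Riem\,u)_{ab}=R_{a}{}^{cd}{}_{b}\,u_{cd}.
\]
Sections of $V_1$ and $V_2$ carry the indefinite Hermitian forms
\[
(w|w')=\int\bar w^{a}w'_{a}\dvol_{\rg},\qquad
(u|u')_I=2\int\bar u^{ab}(Iu')_{ab}\dvol_{\rg},
\]
and $\star$ denotes formal adjoints with respect to them. The gauge transformations are generated by $K=I\circ d$, and $(K^\star u)_a=-2\nabla^cu_{ca}$. The linearized Einstein equations for the metric perturbation $Iu$ read $Pu=0$, where
\[
P=D_2-KK^\star,\qquad D_2=-\square+2\,\Riem .
\]

\subsubsection{Phase space and Hadamard states}
Let $G_2=G_{2\,\rm ret}-G_{2\,\rm adv}$ be the causal propagator of $D_2$. The phase space and its \emph{charge} are
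\[
\cV_P=\Kerc K^\star/\Ranc P,\qquad \bar f\dual Qf'=\ii(f|G_2f')_I,
\]
where the subscript ${\rm c}$ means that the operator acts on compactly supported smooth sections. We write $\cN^+$, resp.\ $\cN^-$, for the set of nonzero null covectors that are positive, resp.\ negative, on future directed timelike vectors.

\begin{definition}\label{def}
A \emph{Hadamard state} for linearized gravity is a quasi-free state on ${\rm CCR}(\cV_P,Q)$ whose covariances are induced by continuous Hermitian forms $\Lambda^\pm$ on $\coinf(M;V_2)$ such that:
\begin{enumerate}
\item $\Lambda^\pm\circ D_2=0$ and $D_2^*\circ\Lambda^\pm=0$;
\item $\Lambda^\pm=0$ on $\Kerc K^\star\times\Ranc K$;
\item $\Lambda^\pm\geq0$ on $\Kerc K^\star$;
\item $\Lambda^+-\Lambda^-=Q$ on $\Kerc K^\star$;
\item the kernels $\lambda^\pm$ of $\Lambda^\pm$ satisfy $\WF(\lambda^\pm)'\subset\cN^\pm\times\cN^\pm$.
\end{enumerate}
\end{definition}

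This is the definition of \cite[Subsects.~2.8, 2.9]{G2} and \cite[Def.~1.1]{GMoW}. By (1) and (2) the forms descend to $\cV_P$, and by (3) and (4) they define a quasi-free state, see \cite[Chap.~4]{G1}. So our task is to exhibit forms satisfying (1)--(5).

\subsubsection{The approach in this paper}
Consider first a scalar equation $\p_t^2u+a(t)u=0$ on $\rr\times\Sigma$, with $a(t)$ selfadjoint. The charge $2\Im(u|\p_tu)_{L^2(\Sigma)}$ is conserved, so it may be averaged in time against a weight $\chi^2$ of integral one. The result is
\[
2(\chi u|D_t\chi u)_{L^2(\rr\times\Sigma)},\qquad D_t=\ii^{-1}\p_t .
\]
Splitting $D_t$ into its positive and negative parts writes the charge as a difference of two positive forms. These are Hadamard, because the sign of the time frequency separates $\cN^+$ from $\cN^-$.

For gravity the obstacle is the indefinite fiber metric. In the synchronous gauge only one negative direction is left, the trace of the perturbation. By the Raychaudhuri equation, the trace obeys an \emph{ordinary} differential equation along the time lines. Its contribution to the charge is therefore a term without derivatives, and such a term can be absorbed into a unitary connection. This reduces the charge exactly to the scalar form above (Sect.~\ref{sec3}).

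It remains to choose one synchronous representative in each gauge class. We take the one with the smallest weighted $L^2$ norm (Sect.~\ref{sec4}). The state is constructed in Sect.~\ref{sec5}.

\subsubsection{Origin of the ideas}
Obtaining gauge invariance from a complete gauge fixing is the strategy of \cite{G2,MS}. The synchronous gauge near a Cauchy surface is treated in \cite[Thm.~2.8]{FH}. It is also discussed in \cite[Subsect.~4.1]{G2}, and set aside there because it breaks the harmonic gauge condition, which our representative does not need to satisfy. The expression of the charge in this gauge is the linearization of the canonical one of \cite{ADM}.

Splitting a charge of the form $(u|D_su)$ by the sign of the frequency is the usual way to define states on null hypersurfaces \cite{DMP,BDM}. A smooth time cutoff followed by a spectral splitting is used in \cite{BF}, and followed by a Fourier splitting in \cite{F}. We have not found in the literature the identity of Prop.~\ref{prop-charge}, on which our proof rests.

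\subsection{Notation}
The signature is $(-,+,+,+)$ and Hermitian forms are antilinear in the first argument. Operators are identified with their distributional kernels. As usual, $\WF(Z)'$ is the wavefront set of the kernel of $Z$ with the sign of the second covector reversed. The variable dual to $t$ is $\tau$, and $\widehat u(\tau)=\int e^{-\ii t\tau}u(t)dt$.

\section{Linearized gravity}\label{sec2}

\subsection{Background}
We list the known results that will be used.

\subsubsection{Gauge identities}
On an Einstein spacetime, $D_1=K^\star K$ equals $-\square-\Lambda$, and
\begin{equation}\label{alg}
I^2=1,\qquad [I,D_2]=0,\qquad P=P^\star,\qquad PK=0,\qquad K^\star P=0,
\end{equation}
see \cite{FH,HS}. Hence $D_2K=KD_1$ and $K^\star D_2=D_1K^\star$. Uniqueness of retarded and advanced solutions then gives, on test sections,
\begin{equation}\label{inter}
G_{2\,\rm ret/adv}K=KG_{1\,\rm ret/adv},\qquad
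K^\star G_{2\,\rm ret/adv}=G_{1\,\rm ret/adv}K^\star .
\end{equation}

\subsubsection{Wavefront sets and elliptic operators}
Like the causal propagator of any normally hyperbolic operator, $G_2$ satisfies
\begin{equation}\label{wfG}
\WF(G_2)'\subset(\cN^+\times\cN^+)\cup(\cN^-\times\cN^-),
\end{equation}
see \cite[Thm.~6.5.3]{DH}, and \cite{SV,IS} for vector bundles. We also need four textbook facts. The first three are in \cite[Sects.~8.2, 8.3]{H1} and the last is in \cite[Sect.~19.2]{H3}. In (a) and (b), $v$ is a distribution on the product of a time interval and a manifold.
\begin{enumerate}
\item[(a)] The set $\WF(v)\setminus\WF(\p_tv)$ lies in $\{\tau=0\}$. It is invariant under translation in $t$ as long as one stays outside $\WF(\p_tv)$.
\item[(b)] If $v$ is compactly supported in $t$ and $\WF(v)\cap\{\tau=0\}=\emptyset$, then $\int v\,dt$ is smooth.
\item[(c)] Suppose that neither covector vanishes at any point of $\WF(Z_1)'$ or $\WF(Z_2)'$, and that the kernel of $Z_2$ is compactly supported in its first variable. Then $\WF(Z_1Z_2)'\subset\WF(Z_1)'\circ\WF(Z_2)'$.
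\item[(d)] An elliptic pseudodifferential operator $L$ on a closed manifold has a generalized inverse, i.e.\ a continuous operator $L^\sharp$ on smooth sections with $LL^\sharp L=L$.
\end{enumerate}

\subsection{Gaussian coordinates}
Fix a smooth spacelike Cauchy surface $\Sigma$, which exists by \cite{BS}. Since $\Sigma$ is compact, for small $T>0$ Gaussian normal coordinates $(t,\rx)$ identify a neighborhood of $\Sigma$ with
\[
\tOm=\open{-2T,2T}\times\Sigma,\qquad \rg=-dt^2+\rh_t,
\]
where $\nu=\p_t$ is future directed. We have $\nabla^at=-\nu^a$ and $\nabla_\nu\nu=0$, and the tensor $\rk_{ab}=\nabla_a\nu_b$ is symmetric. Over $\tOm$ we have $\cN^\pm\subset\{\pm\tau>0\}$.

Set $\Omega=\open{-T,T}\times\Sigma$. Fix a real function $\chi\in\coinf(\open{-T,T})$ with $\chi(0)\neq0$ and $\int\chi^2dt=1$, and a function $\chi_1\in\coinf(\open{-2T,2T})$ equal to $1$ on $[-T,T]$.

\subsection{The charge as an integral over \texorpdfstring{$\Omega$}{a slab}}
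The next lemma is Green's formula, averaged in time and written in an arbitrary gauge.

\begin{lemma}\label{lem-green}
Let $f\in\Kerc K^\star$ and $w\in\cinf(\Omega;V_1)$, and set $u=G_2f+Kw$ on $\Omega$. Then $Pu=0$ and
\begin{equation}\label{green}
\bar f\dual Qf=4\int_\Omega\chi^2\,\Im\big(\bar u^{ab}\nabla_\nu(Iu)_{ab}+\nu^c\bar u_{ca}(K^\star u)^a\big)\dvol_{\rg}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta\in\cinf(M)$ be equal to $\int_{-T}^t\chi^2ds$ on $\Omega$. Outside $\Omega$, let it be $1$ in the future of $\Sigma$ and $0$ in its past. The coefficients of $[P,\theta]$ are compactly supported in $\Omega$ and $P=P^\star$, so
\[
q(u,u')=\ii([P,\theta]u|u')_I
\]
is a Hermitian form on $\cinf(\Omega;V_2)$.

By \eqref{inter} we have $K^\star G_{2\,\rm ret/adv}f=0$, hence $PG_{2\,\rm ret/adv}f=f$. Thus $u_0=G_2f$ solves $Pu_0=0$, and so does $u$. The section
\[
v=\theta u_0-G_{2\,\rm ret}f=(\theta-1)G_{2\,\rm ret}f-\theta G_{2\,\rm adv}f
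\]
has compact support, and $[P,\theta]u_0=P\theta u_0=f+Pv$. Therefore $q(u_0,u_0)=\ii(f|u_0)_I=\bar f\dual Qf$. If $Pu'=0$ on $\Omega$, then $q(u',Kw)=\ii(K^\star P\theta u'|w)=0$. Taking $u'=u_0$ and $u'=Kw$ we obtain
\[
\bar f\dual Qf=q(u,u)=\Im(u|[P,\theta]u)_I .
\]

We compute the right hand side from $P=D_2-KK^\star$. First, $[D_2,\theta]=2\chi^2\nabla_\nu-(\square\theta)$, and the real function $\square\theta$ does not contribute to the imaginary part. This gives the first term in \eqref{green}. Next, $m=[K^\star,\theta]$ is given by $(mu)_a=2\chi^2\nu^cu_{ca}$, and $[KK^\star,\theta]=Km-m^\star K^\star$. Hence $-\Im(u|[KK^\star,\theta]u)_I=2\Im(mu|K^\star u)$, which is the second term.
\end{proof}

\section{The charge in the synchronous gauge}\label{sec3}

A symmetric tensor $\gamma$ is \emph{synchronous} if $\gamma_{ab}\nu^b=0$. Such tensors form a subbundle $S$ of $V_2$ over $\Omega$. It is preserved by $\nabla_\nu$, and $\bar\gamma^{ab}\gamma_{ab}$ is positive definite on it. For $\gamma\in\cinf(\Omega;S)$ we set
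\begin{equation}\label{rho}
\sigma=\tr_{\rg}\gamma,\qquad \rho=\p_t\sigma+2\rk^{ab}\gamma_{ab}.
\end{equation}

\subsection{The linearized Raychaudhuri equation}

\begin{lemma}\label{lem-ray}
Let $\gamma\in\cinf(\Omega;S)$ and $u=I\gamma$. Then $\nu^a(K^\star u)_a=\rho$. If $Pu=0$, then
\begin{equation}\label{ray}
\p_t\rho=\mathbf r^{ab}\gamma_{ab},
\end{equation}
where $\mathbf r$ is a smooth tensor that depends only on the background.
\end{lemma}

\begin{proof}
Differentiating $\gamma_{ab}\nu^b=0$ gives
\begin{equation}\label{diff}
\nu^b\nabla_c\gamma_{ab}=-\rk_c{}^b\gamma_{ab}.
\end{equation}
Since $(K^\star u)_a=-2\nabla^c\gamma_{ca}+\nabla_a\sigma$, the first claim follows.

By \eqref{alg}, the equation $Pu=0$ is equivalent to $dK^\star u=D_2\gamma$. We contract it with $\nu^a\nu^b$. The left hand side becomes $\p_t\rho$, because $\nabla_\nu\nu=0$. For the right hand side, \eqref{diff} gives $\nu^a\nu^b\nabla_c\gamma_{ab}=0$. Applying $\nabla^c$ and using \eqref{diff} again, we get
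\[
\nu^a\nu^b\square\gamma_{ab}=-2\rk^{ca}\nu^b\nabla_c\gamma_{ab}=2\rk^{ca}\rk_c{}^b\gamma_{ab}.
\]
So $\p_t\rho=2\nu^a\nu^b(\Riem\,\gamma)_{ab}-2\rk^{ca}\rk_c{}^b\gamma_{ab}$, which contains no derivative of $\gamma$.
\end{proof}

\subsection{Reduction to the scalar form}
We equip $F=S\oplus\cc$ with the positive definite scalar product
\[
\langle\phi,\phi\rangle=\bar\gamma^{ab}\gamma_{ab}+|\rho|^2,\qquad\phi=(\gamma,\rho).
\]
Let $F_0$ be the pullback of $F|_\Sigma$ to $\rr\times\Sigma$, and let $\cH=L^2(\rr\times\Sigma,dt\dvol_{\rh_0};F_0)$. The operator $D_t=\ii^{-1}\p_t$ is selfadjoint on $\cH$.

\begin{proposition}\label{prop-charge}
There is a differential operator $A$ on $\Omega$, from $S$ to $F_0$, with the following property. If $f\in\Kerc K^\star$, $\gamma\in\cinf(\Omega;S)$ and $I\gamma=G_2f+Kw$ for some $w\in\cinf(\Omega;V_1)$, then
\[
\bar f\dual Qf=(\chi A\gamma\,|\,D_t\,\chi A\gamma)_{\cH}.
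\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem-green} to $u=I\gamma=\gamma-\frac12\sigma\rg$, for which $\nu^cu_{ca}=-\frac12\sigma\nu_a$. By the first claim of Lemma \ref{lem-ray},
\[
\bar f\dual Qf=4\int_\Omega\chi^2\,\Im\big(\bar\gamma^{ab}\nabla_\nu\gamma_{ab}-\tfrac12\bar\sigma\p_t\sigma-\tfrac12\bar\sigma\rho\big)\dvol_{\rg}.
\]
We eliminate $\p_t\sigma$ by \eqref{rho}, and add the term $\bar\rho(\p_t\rho-\mathbf r^{ab}\gamma_{ab})$, which vanishes by \eqref{ray}. With $\phi=(\gamma,\rho)$, the expression in parentheses becomes
\[
\langle\phi,\nabla_\nu\phi\rangle+b(\phi),\qquad
b(\phi)=\bar\sigma\,\rk^{ab}\gamma_{ab}-\bar\sigma\rho-\bar\rho\,\mathbf r^{ab}\gamma_{ab}.
\]
Now $b$ comes from a sesquilinear form on the fibers of $F$. Hence $\Im b(\phi)=\Im\langle\phi,B\phi\rangle$, where $B$ is the anti-Hermitian part of the endomorphism of $F$ that represents this form. So
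\begin{equation}\label{conn}
\bar f\dual Qf=4\int_\Omega\chi^2\,\Im\langle\phi,(\nabla_\nu+B)\phi\rangle\dvol_{\rg}.
\end{equation}

Let $W:F_{(t,\rx)}\to F_{(0,\rx)}$ be the parallel transport for $\nabla_\nu+B$ along the time lines. It is smooth, it is unitary because $B^*=-B$, and $\p_tW\phi=W(\nabla_\nu+B)\phi$. Write $\dvol_{\rg}=j^2dt\dvol_{\rh_0}$ with $j>0$, and set
\[
A\gamma=2j\,W(\gamma,\p_t\sigma+2\rk^{ab}\gamma_{ab})=2j\,W\phi .
\]
The derivative of the real factor $\chi j$ does not contribute to the imaginary part, so
\[
\Im\langle\chi A\gamma,\p_t(\chi A\gamma)\rangle=4\chi^2j^2\,\Im\langle\phi,(\nabla_\nu+B)\phi\rangle .
\]
Integrating over $\rr\times\Sigma$ and comparing with \eqref{conn} completes the proof.
\end{proof}

\section{Gauge fixing}\label{sec4}

We now select a synchronous representative in each gauge class, in a way that does not mix positive and negative frequencies.

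Let $Z$ be a continuous operator from $\coinf(M;V_2)$ to the smooth sections of a bundle over an open subset of $\rr\times\Sigma$. We call $Z$ \emph{frequency preserving} if
\[
\WF(Z)'\subset(\{\tau>0\}\times\cN^+)\cup(\{\tau<0\}\times\cN^-).
\]
This class contains the operators with smooth kernel. It is stable under sums and under composition on the left with differential operators. By \eqref{wfG}, it contains $f\mapsto(G_2f)|_{\tOm}$.

\begin{proposition}\label{prop-gauge}
There is a continuous linear map $\Gamma:\cinf(M;V_2)\to\cinf(\Omega;S)$ such that:
\begin{enumerate}
\item for each $u$ there is $w\in\cinf(\Omega;V_1)$ with $I\Gamma u=u+Kw$ on $\Omega$;
\item $\Gamma Kw=0$ on the open set $\{\chi\neq0\}$, for all $w\in\cinf(M;V_1)$;
\item $\Gamma G_2$ is frequency preserving.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. If $X$ is the complex vector field dual to $w$, then $IKw=\frac12\cL_X\rg$. We write $X=n\p_t+Y$, where $Y$ is a $t$-dependent vector field on $\Sigma$. Then
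\begin{equation}\label{lie}
\begin{gathered}
(\cL_X\rg)_{tt}=-2\p_tn,\qquad
(\cL_X\rg)_{t\Sigma}=\rh_t\p_tY-d_\Sigma n,\\
(\cL_X\rg)_{\Sigma\Sigma}=n\p_t\rh_t+\cL_Y\rh_t .
\end{gathered}
\end{equation}

\subsection{Reaching the synchronous gauge}
For a $t$-dependent tensor $v$ on $\Sigma$, defined for $|t|<2T$, let
\[
(Jv)(t)=\int_{-2T}^t\chi_1(s)v(s)\,ds,
\]
so that $\p_tJv=v$ on $\Omega$. Given $u\in\cinf(M;V_2)$, put $v=Iu$ and
\begin{equation}\label{gamma0}
n=-\tfrac12Jv_{tt},\qquad Y=J\rh_t^{-1}(v_{t\Sigma}+d_\Sigma n),\qquad
\Gamma_0u=(v-\cL_{n\p_t+Y}\,\rg)|_\Omega .
\end{equation}
By \eqref{lie}, $\Gamma_0u$ is synchronous.

\begin{lemma}\label{lem-J}
The operator $\Gamma_0G_2$ is frequency preserving.
\end{lemma}

\begin{proof}
Since $\Gamma_0$ is made of differential operators and of $J$, it suffices to show that $JZ$ is frequency preserving when $Z$ is. The kernel of $JZ$, a distribution on $\tOm\times M$, solves $\p_t(JZ)=\chi_1Z$ and vanishes for $t$ near $-2T$. As $\WF(\chi_1Z)$ does not meet $\{\tau=0\}$, fact (a) shows that $\WF(JZ)\setminus\WF(\chi_1Z)$ is invariant under all translations in $t$. This set is empty for $t$ near $-2T$, hence it is empty.
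\end{proof}

\subsection{The residual gauge freedom}
By \eqref{lie}, $\cL_X\rg$ is synchronous on $\Omega$ if and only if
\[
n=n_0,\qquad Y=Y_0+H_td_\Sigma n_0,\qquad H_t=\int_0^t\rh_s^{-1}ds,
\]
for some $a=(n_0,Y_0)$ in $\mathcal G=\cinf(\Sigma;\cc\oplus\cc T\Sigma)$. In that case $\cL_X\rg=\kappa a$, where
\[
(\kappa a)(t)=\kappa_ta=n_0\p_t\rh_t+\cL_{Y_0+H_td_\Sigma n_0}\rh_t .
\]
Each $\kappa_t$ is a differential operator on $\Sigma$. Let $\kappa_t^*$ be its formal adjoint, for the $L^2$ products given by $\rh_0$ on $\mathcal G$ and by $\rh_t$ on tensors. Set
\[
\kappa^*\gamma=\int\chi(t)^2\kappa_t^*\gamma(t)\,dt,\qquad L=\kappa^*\kappa .
\]
Then $L$ is a differential operator on $\Sigma$, and
\begin{equation}\label{norm}
(a|La)_{L^2(\Sigma)}=\int_\Omega\chi^2\,\overline{(\kappa a)}{}^{\,bc}(\kappa a)_{bc}\dvol_{\rg}.
\end{equation}

\begin{lemma}\label{lem-L}
There is a continuous operator $L^\sharp$ on $\mathcal G$ with $LL^\sharp L=L$.
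\end{lemma}

\begin{proof}
The operator $\kappa_t$ has order two in $n_0$ and order one in $Y_0$. To equalize the orders we use the isomorphism $E=(1-\Delta_{\rh_0})^{-1/2}\oplus1$ of $\mathcal G$. Then $\kappa_tE$ has order one, and its principal symbol at $\xi\in T^*\Sigma\setminus0$ is
\[
s_t(n_0,Y_0)=\ii(\xi\otimes\rh_ty_t+\rh_ty_t\otimes\xi),\qquad
y_t=Y_0+\ii n_0|\xi|_{\rh_0}^{-1}H_t\xi .
\]
The principal symbol of $ELE$ is $\int\chi^2s_t^*s_t\,dt$. If it annihilates $(n_0,Y_0)$, then $y_t=0$ for $t$ near $0$. From $y_0=0$ we get $Y_0=0$. From $\p_ty_t=0$ we get $n_0\rh_t^{-1}\xi=0$, hence $n_0=0$. So $ELE$ is elliptic, and by fact (d) we can take $L^\sharp=E(ELE)^\sharp E$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-gauge}}
We set
\[
\Gamma=(1-\kappa L^\sharp\kappa^*)\Gamma_0 .
\]
This map is continuous and takes synchronous values. Both $Iu-\Gamma_0u$ and $\kappa L^\sharp\kappa^*\Gamma_0u$ are Lie derivatives of $\rg$, which proves (1).

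If $u=Kw$, then $\Gamma_0u$ is a synchronous Lie derivative of $\rg$, so $\Gamma_0u=\kappa a$ for some $a\in\mathcal G$. Hence $\Gamma u=\kappa a'$ with $a'=a-L^\sharp La$. We have $La'=0$, and \eqref{norm} gives $\chi\kappa a'=0$. This proves (2).

Finally, by Lemma \ref{lem-J} the wavefront set of the kernel of $\chi^2\kappa_t^*\Gamma_0G_2$ does not meet $\{\tau=0\}$. By fact (b), its time integral $\kappa^*\Gamma_0G_2$ has a smooth kernel on $\Sigma\times M$. Since $L^\sharp$ is continuous on $\mathcal G$, the kernel of $\kappa L^\sharp\kappa^*\Gamma_0G_2$ is also smooth. So $\Gamma G_2$ differs from $\Gamma_0G_2$ by a smooth kernel, which proves (3).\qed

\section{Hadamard states}\label{sec5}

With $A$ from Prop.~\ref{prop-charge} and $\Gamma$ from Prop.~\ref{prop-gauge}, we define the continuous operator
\[
\Phi=\chi A\,\Gamma\,G_2:\ \coinf(M;V_2)\to\coinf(\rr\times\Sigma;F_0).
\]
Let $D_t^\pm=\max(\pm D_t,0)$. We set
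\begin{equation}\label{cov}
\bar f\dual\Lambda^\pm f'=(\Phi f|D_t^\pm\Phi f')_{\cH}
=\frac1{2\pi}\int_0^\infty\tau\,\big(\widehat{\Phi f}(\pm\tau)\,\big|\,\widehat{\Phi f'}(\pm\tau)\big)_{L^2(\Sigma)}\,d\tau .
\end{equation}
Theorem \ref{main} is a consequence of the next statement.

\begin{theorem}\label{thm-state}
The continuous Hermitian forms $\Lambda^\pm$ satisfy conditions {\rm(1)--(5)} of Definition \ref{def}.
\end{theorem}

\begin{proof}
Condition (1) holds because $G_2D_2=0$ on test sections. By \eqref{inter} and Prop.~\ref{prop-gauge}~(2) we have $\Phi K=\chi A\Gamma KG_1=0$, which gives (2). Condition (3) holds because $D_t^\pm\geq0$.

Let $f\in\Kerc K^\star$. By Prop.~\ref{prop-gauge}~(1), Prop.~\ref{prop-charge} applies to $\gamma=\Gamma G_2f$. Therefore
\[
\bar f\dual(\Lambda^+-\Lambda^-)f=(\Phi f|D_t\Phi f)_{\cH}=\bar f\dual Qf,
\]
and (4) follows by polarization.

We turn to (5). Up to a bundle isomorphism, $\lambda^\pm$ is the kernel of $\Phi^*\circ\chi_1D_t^\pm\circ\Phi$, where $\Phi^*$ is the formal adjoint of $\Phi$. By Prop.~\ref{prop-gauge}~(3), $\Phi$ is frequency preserving. The kernel of $D_t^\pm$ is $e_\pm(t-t')\delta(\rx,\rx')$, where $\widehat e_\pm(\tau)=\max(\pm\tau,0)$, so that $\WF(e_\pm)\subset\{\pm\tau>0\}$. At any point of $\WF(D_t^\pm)'$ the two covectors are therefore equal to the same $(\tau,\xi)\neq0$, with $\pm\tau\geq0$. By fact (c),
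\[
\WF(\chi_1D_t^\pm\Phi)'\subset\{\pm\tau>0\}\times\cN^\pm .
\]
On the other hand,
\[
\WF(\Phi^*)'\subset(\cN^+\times\{\tau>0\})\cup(\cN^-\times\{\tau<0\}).
\]
A second application of (c) gives $\WF(\lambda^\pm)'\subset\cN^\pm\times\cN^\pm$.
\end{proof}

\begin{remark}
The forms \eqref{cov} are positive on all of $\coinf(M;V_2)$, and they vanish as soon as one argument lies in $\Ranc K$. The compactness of $\Sigma$ was needed to have Gaussian coordinates on a time interval independent of $\rx$, and in Lemma \ref{lem-L}. We make no claim about noncompact Cauchy surfaces.
\end{remark}

\end{document}
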